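# Mediated trade beyond the trilemma: sharp stability, optimal mechanisms without regularity, and a tight price of obedience

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fan, Shen, Tang and Wang proved that a mediator in bilateral trade cannot be incentive compatible, obedient and informative at once. Their theorem assumes independent types, multiplicative values and a linear cost. For constant cost they found the optimal mechanism under a monotone hazard rate. We replace their trilemma by a sharp inequality that allows correlated types, nonlinear values and approximate incentives. For independent types we determine exactly when the trilemma holds, and we characterize the optimal mechanism for every cost function, with no regularity assumption. For constant cost, we prove that a mediator who can only recommend earns at least one third of the revenue of a mediator with veto power. The constant 1/3 is best possible.

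## 1. Model and previous results

A seller knows the quality $q$ and has cost $c(q)$. A buyer knows his type $t\in T=[\underline t,\bar t]$ and has value $v(q,t)$. A *mechanism* is a triple $(\pi,P_b,P_s)$. After reports $(q,t)$, it recommends trade with probability $\pi(q,t)$, quotes $P_b(t)$ to the buyer, and quotes $P_s(q)$ to the seller. All these functions are bounded and measurable. The truthful payoffs and the mediator's revenue are
$$U_b(t)=\mathbb E[\pi(v-P_b)\mid t],\qquad U_s(q)=\mathbb E[\pi(P_s-c)\mid q],\qquad \mathrm{Rev}=\mathbb E[\pi(P_b-P_s)].$$

A trader may make any report and then follow the recommendation, never trade, always trade, or do the opposite of the recommendation. A mechanism is:

- *feasible* (incentive compatible and obedient) if no type gains from any such deviation;
- *veto-feasible* if no type gains from deviations of the first two kinds;
- *informative* if $0<\mathbb E\pi<1$.

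Let OPT and $V$ be the suprema of revenue over feasible and veto-feasible mechanisms, respectively.

These are the constraints of [FSTW, §3 and §6]. They treat quotes as firm: a disobedient trader can trade at his quoted price. We take them as the definition of the model and do not use the revelation principle of [FSTW].

**Previous results.** Fan, Shen, Tang and Wang [FSTW] assume that $q$ and $t$ are independent with densities, and that $v=\alpha(q)t$ with $\alpha,\alpha'>0$. They prove the following.

1. If $c(q)$ is a positive multiple of $q$, no feasible mechanism is informative. This is their *trilemma*.
2. If $c$ is constant and $t$ has a monotone hazard rate, a threshold mechanism is optimal and $\mathrm{OPT}=V$.
3. With veto power and linear cost, an ironed virtual-value rule is optimal.

Result 2 parallels earlier work of Wei and Green [WG], whose baseline model has additive values. Both papers drop the disobedience constraints, solve the relaxed problem, and verify that its solution is feasible. Section 7.1 of [FSTW] gives a further condition under which this verification succeeds. The method does not give the optimum when the verification fails.

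Pham [P] studies related menus of prices and disclosures. Durvasula and Roughgarden [DR] give approximation bounds for lemons markets, but for equilibrium gains from trade in proposer mechanisms. I know of no earlier quantitative trilemma, and no distribution-free bound on $V/\mathrm{OPT}$.

## 2. New results

### 2.1 The trilemma

For an arbitrary mechanism, put $p=\sup P_s$ and
$$\delta_s=\mathbb E\big[(p-c(q))^+-U_s(q)\big],\qquad 
\delta_b=\mathbb E\Big[\big((\mathbb E[v\mid t]-P_b(t))^+-U_b(t)\big)^+\Big].$$
These are average gains from deviations that ignore the recommendation. Both vanish for a feasible mechanism. Both are at most $\varepsilon$ if no deviation gains more than $\varepsilon$.

Let $m(t)=\mathbb E[\pi\mid t]$ and $m=\mathbb E\pi$. Define
$$\Gamma(u)=\inf_{a\in\mathbb R}\mathbb E\big[(1-u)(a-c)^++u(c-a)^+\big],\qquad u\in[0,1].$$
Define $\Gamma_t$ in the same way from the law of $c(q)$ given $t$. For example, $\Gamma(u)=u(1-u)/2$ when the cost is uniform on $[0,1]$.

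**Theorem A (stable trilemma).** Let $(q,t)$ have any joint law. Suppose $v(q,t)=h(c(q),t)$, where $h$ is measurable and $h(\cdot,t)$ is strictly increasing on $\mathbb R$ for almost every $t$.

1. Suppose $c(q)$ is not almost surely constant, and the product of the marginals is absolutely continuous with respect to the joint law. Then $\delta_b=\delta_s=0$ implies $m\in\{0,1\}$.
2. Suppose the difference quotients of $h(\cdot,t)$ lie in $[\lambda_-,\lambda_+]$, with $\lambda_->0$. Then every mechanism satisfies
$$\lambda_-\,\mathbb E\big[\Gamma_t(m(t))\big]\le\delta_b+\lambda_+\delta_s .$$
If $q$ and $t$ are independent, then also
$$\lambda_-\Gamma(m)\le\delta_b+\lambda_+\delta_s. \tag{1}$$
3. Equality in (1) is possible for every atomless cost law, every $m\in(0,1)$, and every division of the right side between its two terms.

Part 1 contains the trilemma of [FSTW] and covers every positive joint density. Since $\Gamma(m)\ge\min(m,1-m)\,\mathbb E|c-\operatorname{median}(c)|$, inequality (1) shows that incentive errors of size $\varepsilon$ allow only $\min(m,1-m)=O(\varepsilon)$.

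**From now on**, except in the proof of Theorem A, $q$ and $t$ are independent. The distribution function $F$ of $t$ is continuous, and strictly increasing on $T$. Write $S=1-F$. The law of $q$ is arbitrary. The symbol $\mathbb E_q$ denotes expectation over $q$ and any auxiliary randomness, with $t$ held fixed.

**Theorem B (exact boundary of the trilemma).** Let $c$ be arbitrary, and let $v$ be continuous and strictly increasing in $t$. An informative feasible mechanism exists if and only if, for some numbers $p$ and $P$, the rule
$$\pi^\circ(q,t)=\mathbf 1\{c(q)<p\}+\mathbf 1\{c(q)=p,\ v(q,t)\ge P\}$$
is informative and satisfies
$$\mathbb E_q\big[\pi^\circ(q,\underline t)(v(q,\underline t)-P)\big]\ \ge\ 0\ \ge\ \mathbb E_q\big[(1-\pi^\circ(q,\bar t))(v(q,\bar t)-P)\big]. \tag{2}$$
In that case $\pi^\circ$ is feasible with the constant prices $P_s=p$ and $P_b=P$.

For example, let $q,t$ be uniform on $[1,2]$ and $v=qt$. Let $c=1$ for $q\le1.8$ and $c=2$ otherwise. With $p=1$ and $P=3$, condition (2) reads $0\ge0\ge-0.09$. So the trilemma can fail for a nonconstant, nondecreasing cost.

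### 2.2 Optimal mechanisms

Call values *affine* if $v(q,t)=x(q)t+y(q)$, with $x,y$ bounded and $\inf x>0$. We use this formula for all real $t$. Two special cases are the *multiplicative* model $y=0$ of [FSTW] and the *additive* model $x=1$. In these two models we assume $v,c\ge0$ on the type space.

A *cutoff rule* is a bounded random variable $\tau\le\bar t$, jointly distributed with $q$, such that $(q,\tau)$ is independent of $t$. Put $z=v(q,\tau)$. The rule is *$p$-compatible* if, almost surely, $\tau\le\underline t$ on $\{c<p\}$ and $\tau=\bar t$ on $\{c>p\}$. It is *admissible* if
$$\mathbb E\big[(z-\mathbb Ez)\mathbf 1\{\tau\le s\}\big]\ge0\qquad\text{for all }s\in\mathbb R. \tag{3}$$

The mechanism $M(\tau,p)$ draws $\tau$ given the reported quality. After a buyer report $t$, it recommends trade on the event $A_t=\{\tau\le t,\ \tau<\bar t\}$. Its prices are
$$P_s\equiv p,\qquad P_b(t)=\mathbb E_q[z\mid A_t],$$
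with $P_b(t)=\mathbb Ez$ if $A_t$ is null.

Let $j=-\sup(y/x)$ and $J=[j,\bar t]$. Let $J_p(q)$ be $[j,\underline t]$, $J$ or $\{\bar t\}$, according as $c(q)$ is below, equal to or above $p$. Let $\mathcal M$ be the set of continuous nondecreasing functions $J\to\mathbb R$.

**Theorem C (every cost, no regularity).** In the multiplicative and additive models, for every cost function,
$$\mathrm{OPT}=\max\big\{\mathbb E[(z-p)S(\tau)]:\ 0\le p\le\sup c,\ \tau\in J\text{ admissible and $p$-compatible}\big\}. \tag{4}$$
Each maximizer gives an optimal mechanism $M(\tau,p)$. Some optimal mechanism has threshold form: on $\{c=p\}$, a higher $x$ (respectively $y$) receives a weakly lower cutoff. Moreover,
$$\mathrm{OPT}=\max_{\substack{0\le p\le\sup c\\ P\in\mathbb R}}\ \inf_{\Lambda\in\mathcal M}\ \mathbb E\Big[\max_{s\in J_p(q)}\big\{(v(q,s)-p)S(s)-(v(q,s)-P)\Lambda(s)\big\}\Big]. \tag{5}$$

This is an exact variational solution rather than a closed form. For fixed $p$ and $P=\mathbb Ez$, problem (4) is a linear program in the law of $(q,\tau)$. The function $\Lambda$ is the multiplier on the disobedience constraints, and $\Lambda\equiv0$ gives the relaxation used in earlier work.

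**Theorem D (the price of obedience is 3).** For affine values and constant cost,
$$V/3\le\mathrm{OPT}\le V .$$
The constant 3 cannot be lowered in either the multiplicative or the additive model, even when both distributions have smooth positive densities on compact intervals.

**Theorem E (when obedience costs nothing).** Consider the multiplicative model, and suppose $F$ has a continuous positive density $f$ on $T$. Let $t_0$ be the largest maximizer of $tS(t)$. The following are equivalent.

1. $\mathrm{OPT}=V$ for every constant cost $c>0$ and every law of $x$.
2. The function $tf(t)/S(t)$ is nondecreasing on $[t_0,\bar t)$.

Condition 2 is the increasing generalized failure rate condition [L], required only above $t_0$. It is strictly weaker than a monotone hazard rate, as $f(t)\propto t^{-3}$ on $[1,2]$ shows. Its sufficiency uses the declining-price idea of [WG, FSTW]. Its necessity gives the exact limit of their method.

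## 3. Proofs of Theorems A and B

For any mechanism, put $p=\sup P_s$ and $\ell=\mathbf 1\{c<p\}$. Expanding the definition of $\delta_s$ gives
$$\delta_s=\mathbb E\big[|\pi-\ell|\,|c-p|\big]+\mathbb E\big[\pi(p-P_s)\big]. \tag{6}$$
Both terms are nonnegative. Hence every feasible mechanism satisfies, almost surely,
$$\pi=1\text{ on }\{c<p\},\qquad \pi=0\text{ on }\{c>p\},\qquad \pi P_s=\pi p. \tag{7}$$

**Proof of Theorem A.** The argument is a covariance form of Akerlof's adverse selection [A]. Put $w=h(p,t)$. Since $\pi-m(t)$ has conditional mean zero,
$$\begin{aligned}\mathbb E[(\pi-m(t))(v-w)\mid t]&=U_b(t)-m(t)\big(\mathbb E[v\mid t]-P_b(t)\big)\\&\ge U_b(t)-\big(\mathbb E[v\mid t]-P_b(t)\big)^+ .\end{aligned}$$
Also $v-w$ has the sign of $c-p$, so
$$(\pi-m(t))(v-w)=|\pi-\ell|\,|v-w|-|m(t)-\ell|\,|v-w| .$$
Combining these and integrating over $t$ gives
$$\mathbb E\big[|m(t)-\ell|\,|v-w|\big]\le\delta_b+\mathbb E\big[|\pi-\ell|\,|v-w|\big]. \tag{8}$$

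*Part 1.* By (6), the right side of (8) is zero. Thus $m(t)=\ell(q)$ almost surely on $\{c\ne p\}$. By absolute continuity, this also holds under the product of the marginals. Since $\Pr[c\ne p]>0$, Fubini's theorem gives a single $q$ with $m(t)=\ell(q)$ for almost every $t$. Hence $m\in\{0,1\}$.

*Part 2.* We have $\lambda_-|c-p|\le|v-w|\le\lambda_+|c-p|$. So (6) and (8) give
$$\lambda_-\,\mathbb E\big[(1-m(t))(p-c)^++m(t)(c-p)^+\big]\le\delta_b+\lambda_+\delta_s .$$
Conditionally on $t$, the expectation on the left is at least $\Gamma_t(m(t))$. Under independence, $m(t)$ can be replaced by $m$ in that expectation, which gives (1).

*Part 3.* Take $v=\lambda c$, so that $\lambda_-=\lambda_+=\lambda$. Choose $p$ with $\Pr[c<p]=m$. This quantile attains the infimum defining $\Gamma(m)$. For $\theta\in[0,1]$, set
$$P_s=p,\qquad P_b=\mathbb Ev,\qquad \pi=\theta\ell+(1-\theta)m.$$
Then $\mathbb E\pi=m$, and (6) gives $\delta_s=(1-\theta)\Gamma(m)$. Also
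$$U_b=\theta\lambda\,\mathbb E[(\ell-m)(c-p)]=-\theta\lambda\Gamma(m),$$
so $\delta_b=\theta\lambda\Gamma(m)$. ∎

**Proof of Theorem B.** Given $p$ and $P$, define
$$a(t)=\mathbb E_q[\pi^\circ(v-P)]=\mathbb E_q\big[(v-P)\mathbf 1_{c<p}+(v-P)^+\mathbf 1_{c=p}\big],$$
$$b(t)=\mathbb E_q[(1-\pi^\circ)(v-P)]=\mathbb E_q\big[(v-P)\mathbf 1_{c>p}-(P-v)^+\mathbf 1_{c=p}\big].$$
Both functions are continuous and nondecreasing. So (2) says that $a\ge0\ge b$ on $T$.

*Sufficiency.* The seller receives $(p-c)^+$, which no deviation can exceed. A truthful buyer receives $a(t)$. Following the recommendation after another report gives at most $a(t)$. Never trading gives $0$, and always trading gives $a(t)+b(t)\le a(t)$.

Suppose the buyer reports $t'$ and does the opposite of the recommendation. If $t\le t'$, he gets at most $b(t')\le0$. If $t\ge t'$, he gets
$$a(t)+b(t)-\mathbb E_q[\pi^\circ(q,t')(v(q,t)-P)]\le a(t)+b(t)-a(t')\le a(t).$$

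*Necessity.* Given a feasible mechanism, take $p=\sup P_s$ and $P=\inf P_b$. The never-trade and always-trade deviations, together with (7), give
$$\max\{0,a(t)+b(t)\}\le U_b(t)\le\mathbb E_q[\pi(v-P)]\le a(t)$$
for almost every $t$. By continuity, (2) holds.

If $\pi^\circ$ is uninformative, then $a\equiv0$ or $b\equiv0$. In either case these inequalities are equalities. Since $\Pr[v=P]=0$, the last equality forces $\pi=\pi^\circ$ almost surely. So $\pi$ is uninformative too. ∎

## 4. Two lemmas on cutoff rules

Values are affine in the rest of the paper. Representing an incentive compatible allocation by a random cutoff goes back to Myerson [M] and Riley and Zeckhauser [RZ]. The additional observation here is that (3) handles every kind of disobedience.

**Lemma 1.** Let $\tau$ be $p$-compatible. Then $M(\tau,p)$ is veto-feasible and has revenue $\mathbb E[(z-p)S(\tau)]$. If $\tau$ is admissible, then $M(\tau,p)$ is feasible.

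*Proof.* Choose the conditional law of $\tau$ so that compatibility holds for every $q$. The seller then receives $(p-c)^+$, which no deviation can exceed.

The revenue from type $t$ is $\mathbb E_q[(z-p)\mathbf 1_{A_t}]$. Integrating over $t$ gives the revenue formula. Since $v(q,t)-z=x(t-\tau)$, we also have
$$U_b(t)=\mathbb E_q[(v(q,t)-z)^+].$$

A buyer who reports $t'$ trades on one of four events $B$: the empty event, $A_{t'}$, its complement, or the whole space. His deviation is unprofitable whenever
$$P_b(t')\Pr(B)\ge\mathbb E[z\mathbf 1_B], \tag{9}$$
because his payoff is then at most $\mathbb E_q[(v(q,t)-z)\mathbf 1_B]\le U_b(t)$.

For the first two events, (9) is an equality. This proves veto-feasibility. If $\tau$ is admissible, then $P_b(t')\ge\mathbb Ez$; for $t'=\bar t$, let $s\uparrow\bar t$ in (3). This is (9) for the whole space. Subtracting the equality for $A_{t'}$ gives (9) for the complement. ∎

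**Lemma 2.** Take a veto-feasible mechanism and write $U=U_b$. Partition the qualities into measurable sets $L,I,H$ such that, almost surely, $\pi=1$ on $L$ and $\pi=0$ on $H$. Let $\sigma(q)$ be a bounded measurable score.

There is a cutoff rule $\tau\in T$ that equals $\underline t$ on $L$ and $\bar t$ on $H$, and gives weakly lower cutoffs to higher scores on $I$. It has the following properties.

(i) For all $t\in T$, $\ \mathbb E_q[x(t-\tau)^+]=U(t)-U(\underline t)$.

(ii) For almost every $t$, simultaneously for all bounded nondecreasing $\psi$,
$$\mathbb E_q[x\psi(\sigma)\mathbf 1\{\tau\le t\}]\ge\mathbb E_q[x\psi(\sigma)\pi(q,t)].$$

*Proof.* Put $R(t)=\mathbb E_q[x\pi(q,t)]$. Incentive compatibility gives $U(t)\ge U(t')+(t-t')R(t')$. Hence $R$ is nondecreasing and $U(t)=U(\underline t)+\int_{\underline t}^tR$.

For $t<\bar t$, let $r(t)=R(t+)-\mathbb E[x\mathbf 1_L]$. This function is nondecreasing and right-continuous. It takes values in $[0,\mathbb E[x\mathbf 1_I]]$, since the assumptions on $L$ and $H$ hold for a dense set of $t$.

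Let $\nu$ be the law of $\sigma$ under the finite measure $x\mathbf 1_I\,d\Pr$. With $\xi$ an independent uniform variable on $[0,1]$, put
$$\rho=\nu((\sigma,\infty))+\xi\,\nu(\{\sigma\}).$$
This is the randomized quantile transform, so $\mathbb E[x\mathbf 1_I\mathbf 1\{\rho\le u\}]=u$ for $0\le u\le\mathbb E[x\mathbf 1_I]$. Higher scores have weakly lower $\rho$.

On $I$, let $\tau=\inf\{t\in[\underline t,\bar t):\rho\le r(t)\}$, with $\inf\emptyset=\bar t$. By right-continuity, $\mathbb E_q[x\mathbf 1\{\tau\le t\}]=R(t+)$ for $t<\bar t$. Integrating gives (i).

For almost every $t$, we have $R(t+)=R(t)$, and $\pi(\cdot,t)$ agrees almost surely with $\mathbf 1\{\tau\le t\}$ off $I$. Fix such a $t$. On $I$, the event $\{\tau\le t\}$ contains all scores above some $\sigma_0$ and none below it. Hence, as in the Neyman–Pearson lemma,
$$x\,\big(\mathbf 1\{\tau\le t\}-\pi\big)\big(\psi(\sigma)-\psi(\sigma_0)\big)\ge0\quad\text{almost surely.}$$
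Taking expectations and using $\mathbb E_q[x(\mathbf 1\{\tau\le t\}-\pi)]=0$ gives (ii). ∎

## 5. Proof of Theorem C

By Lemma 1, every pair $(\tau,p)$ allowed in (4) gives a feasible mechanism with the stated revenue. The pair $\tau\equiv\bar t$, $p=0$ gives revenue zero.

**Step 1: reduction to cutoff rules.** Take a feasible mechanism with positive revenue, and put
$$p=\sup P_s,\qquad P=\mathbb E_q v(q,\bar t)-U(\bar t).$$
By (7), $p\ge0$. Type $\bar t$ can report any $t$ and always trade, so $P_b(t)\ge P$ for all $t$.

The slope of $U$ is at most $\mathbb Ex$, and $v\ge0$. Therefore the expected payment of type $t$ satisfies
$$\mathbb E_q[\pi v]-U(t)\le\mathbb E_q v(q,t)-U(t)\le P.$$
Since revenue is positive, $P>0$.

Apply Lemma 2 with $L=\{c<p\}$, $I=\{c=p\}$ and $H=\{c>p\}$. Use the score $\sigma=x$ in the multiplicative model and $\sigma=y$ in the additive model. For $a\ge0$, the ratio $(v(q,t)-a)/x$ is a nondecreasing function of $\sigma$. So, for almost every $t$,
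$$\mathbb E_q[(v-a)\mathbf 1\{\tau\le t\}]\ge\mathbb E_q[(v-a)\pi],\qquad a\in\{p,P\}. \tag{10}$$
For $a=P$, the right side is at least $U(t)$. By right-continuity,
$$\mathbb E_q[(v(q,t)-P)\mathbf 1\{\tau\le t\}]\ge U(t)\qquad\text{for all }t\in[\underline t,\bar t). \tag{11}$$

If $U(\underline t)>0$, then (11) shows that $\Pr[\tau=\underline t]>0$. In that case, lower $\tau$ on this event to
$$\tau_0=\underline t-\frac{U(\underline t)}{\mathbb E[x\mathbf 1\{\tau=\underline t\}]}.$$
This changes none of the events $\{\tau\le t\}$ with $t\in T$. In both cases, Lemma 2(i) now gives
$$U(t)=\mathbb E_q[x(t-\tau)^+]=\mathbb E_q[(v(q,t)-z)\mathbf 1\{\tau\le t\}],\qquad t\in T. \tag{12}$$

At $t=\bar t$, equation (12) says $\mathbb Ez=P$. Subtracting (12) from (11) gives (3) for $s\in[\underline t,\bar t)$. For $s<\underline t$, the event in (3) is empty or equals $\{\tau\le\underline t\}$. For $s\ge\bar t$, (3) is an equality. So $\tau$ is admissible.

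Also $\tau\in J$. Indeed, $j\le\underline t$ because $v\ge0$. If $\tau_0<j$, then $z<0<P$ on $\{\tau\le\underline t\}$, contradicting (3).

By (7), the original revenue is the integral over $t$ of $\mathbb E_q[(v-p)\pi]-U(t)$. By (10) and (12), it is at most $\mathbb E[(z-p)S(\tau)]$. If $p>\sup c$, lowering $p$ to $\sup c$ preserves compatibility and raises revenue. This proves (4) with a supremum in place of the maximum.

**Step 2: attainment.** Only the law of $(x,y,c,\tau)$ matters. This law lives on a fixed compact box and has a prescribed $(x,y,c)$-marginal. Such laws form a weakly compact convex set, and each of them comes from a cutoff rule.

Compatibility is equivalent to
$$\mathbb E\big[(p-c)^+(\tau-\underline t)^++(c-p)^+(\bar t-\tau)\big]=0.$$
Admissibility is equivalent to
$$\mathbb E[(z-\mathbb Ez)\Lambda(\tau)]\le0\qquad\text{for all }\Lambda\in\mathcal M. \tag{13}$$
To get (13) from (3), write $\Lambda(\tau)=\Lambda(j)+\int_J\mathbf 1\{\tau>s\}\,d\Lambda(s)$. For the converse, approximate $\mathbf 1\{\tau>s\}$ boundedly by members of $\mathcal M$.

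Both conditions are closed in the pair consisting of the law and $p$. The objective is continuous, so the maximum is attained.

If $\mathrm{OPT}>0$, applying Step 1 to an optimal $M(\tau,p)$ gives the threshold form. Otherwise take $\tau\equiv\bar t$ and $p=0$.

**Step 3: duality.** Fix $p$ and $P$. On the compact convex set of $p$-compatible laws, consider
$$\Psi=\mathbb E\big[(z-p)S(\tau)-(z-P)\Lambda(\tau)\big].$$
The cone $\mathcal M$ contains all constants. By (13), $\inf_\Lambda\Psi$ equals the revenue if $\mathbb Ez=P$ and $\tau$ is admissible. Otherwise it equals $-\infty$.

Sion's theorem [S] gives $\max_X\inf_Y\Psi=\inf_Y\max_X\Psi$ whenever $X$ is compact and convex, $Y$ is convex, and $\Psi$ is continuous and affine in each variable. These conditions hold here.

For fixed $\Lambda$, the best compatible law chooses $\tau$ to maximize the integrand over $J_p(q)$. The smallest maximizer is a measurable choice. Maximizing over $p$ and $P$ gives (5). ∎

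## 6. Proof of Theorem D

The cost $c$ is constant, so every cutoff rule is $c$-compatible. Let $k=(c-y)/x$ be the break-even type, so that $v-c=x(t-k)$. By Lemma 1, the revenue of $M(\tau,c)$ is
$$\mathcal R(\tau)=\mathbb E[x(\tau-k)S(\tau)].$$

Define
$$\Pi(\kappa)=\max_{s\le\bar t}(s-\kappa)S(s)\ge0,$$
and let $s^*(\kappa)$ be the smallest maximizer. All maximizers lie in $T$. If $s^*(\kappa)<\bar t$, then $s^*(\kappa)\ge\kappa$.

Suppose $s$ and $s'$ are maximizers at $\kappa<\kappa'$. Adding the two optimality inequalities gives $(\kappa'-\kappa)(S(s)-S(s'))\ge0$. Therefore
$$s\le s'. \tag{14}$$
In particular, $s^*$ is nondecreasing. Put $\tau^*=s^*(k)$.

### 6.1 The veto benchmark

We claim that
$$V=\mathcal R(\tau^*)=\mathbb E[x\Pi(k)]. \tag{15}$$
Lemma 1 gives $V\ge\mathcal R(\tau^*)$.

Conversely, take a veto-feasible mechanism. The seller can refuse to trade, so $\mathbb E[\pi P_s]\ge c\,\mathbb E\pi$. Apply Lemma 2 with $I$ the whole quality space and $\sigma=-k$. Since $U(\underline t)\ge0$, for almost every $t$ we get
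$$\mathbb E_q[\pi x(t-k)]-U(t)\le\mathbb E_q[x(\tau-k)\mathbf 1\{\tau\le t\}].$$
Integrating bounds the revenue by $\mathcal R(\tau)\le\mathbb E[x\Pi(k)]$. This proves (15).

### 6.2 The lower bound

Clearly $\mathrm{OPT}\le V$. For the other inequality, consider the continuous function
$$g(s)=\mathbb E[x(\min(\tau^*,s)-k)].$$

Suppose first that $g(\bar t)\le0$. For the rule $\tau^*$ we then have $\mathbb Ez\le c$, while $z\ge c$ on $\{\tau^*<\bar t\}$. So $\tau^*$ is admissible and $\mathrm{OPT}=V$.

Now suppose $g(\bar t)>0$. Since $g$ is negative far to the left, there is $s<\bar t$ with $g(s)=0$. In particular,
$$\mathbb E[x(s-k)]\ge0. \tag{16}$$
Define three rules:
$$\tau_1=\min(\tau^*,s),\qquad \tau_2\equiv s^*(s),\qquad \tau_3=\min\{\max(s,k),\bar t\}.$$
Each of them is admissible.

- For $\tau_1$, we have $\mathbb Ez=c$. If $u<s$, then $z\ge c$ on $\{\tau_1\le u\}$. If $u\ge s$, this event is the whole space.
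- The rule $\tau_2$ is constant, so (3) is an equality.
- For $\tau_3$, put $a=\mathbb E[x(s-k)^+]\ge0$. Then $\mathbb Ez-c\le a$. For $s\le u<\bar t$, we have $\mathbb E[(z-c)\mathbf 1\{\tau_3\le u\}]=a$, which gives (3). For other $u$, the event is empty or the whole space.

By (16),
$$\mathcal R(\tau_2)\ge\mathbb E[x]\,\Pi(s),\qquad 
\mathcal R(\tau_3)=S(s)\,\mathbb E[x(s-k)^+]\ge S(s)\,\mathbb E[x(k-s)^+].$$
These two rules together recover the revenue lost by truncating $\tau^*$:
$$\begin{aligned}
V-\mathcal R(\tau_1)
&=\mathbb E\Big[x\mathbf 1\{\tau^*>s\}\big((\tau^*-k)S(\tau^*)-(s-k)S(s)\big)\Big]\\
&=\mathbb E\Big[x\mathbf 1\{\tau^*>s\}\big((\tau^*-s)S(\tau^*)+(k-s)(S(s)-S(\tau^*))\big)\Big]\\
&\le\mathbb E[x]\,\Pi(s)+S(s)\,\mathbb E[x(k-s)^+]\\
&\le\mathcal R(\tau_2)+\mathcal R(\tau_3).
\end{aligned}$$
Hence one of the three feasible mechanisms $M(\tau_i,c)$ earns at least $V/3$.

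### 6.3 Tightness

Fix $0<\varepsilon<1/10$. Take $c=1$, $T=[1,2]$ and $k\in[1,1+\varepsilon]$. In the multiplicative model let $x=1/k$, and in the additive model let $y=1-k$. In both models $v-c=x(t-k)$, with $1/(1+\varepsilon)\le x\le1$.

We first bound OPT for any distributions on these intervals. Put
$$W(t)=\mathbb E_q(v-c)^+,\qquad N(t)=\mathbb E_q(c-v)^+ .$$
For a feasible mechanism, let $D=\inf P_b-c$ and
$$Y(t)=\mathbb E_q[\pi]\,(P_b(t)-c)=\mathbb E_q[\pi(v-c)]-U_b(t).$$
The revenue is at most $\mathbb EY(t)$. Three facts hold.

- $Y(t)\le W(t)$, because $U_b(t)\ge0$.
- $Y(t)\le D+N(t)$, because always trading gives $U_b(t)\ge\mathbb E_q[v-c]-D$.
- $Y(t)=0$ if $t-1<D$. In this case $v<P_b(t)$ for every quality, so $U_b(t)\ge0$ forces $\mathbb E_q\pi=0$.

Distinguish the cases $D\le2\varepsilon^3$, $\ 2\varepsilon^3<D\le2\varepsilon$, and $D>2\varepsilon$. They give $\mathrm{OPT}\le\max(B_1,B_2,B_3)$, where
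$$\begin{aligned}
B_1&=\mathbb E\min\{W(t),\,2\varepsilon^3+N(t)\},\\
B_2&=\mathbb E\big[\mathbf 1\{t>1+2\varepsilon^3\}\min\{W(t),\,2\varepsilon+N(t)\}\big],\\
B_3&=\mathbb E\big[\mathbf 1\{t>1+2\varepsilon\}\,W(t)\big].
\end{aligned}$$

Now choose independent laws for $k$ and $t$, with smooth positive densities on their intervals, that converge weakly to the following three-point laws.

| $i$ | $k_i$ | $\Pr[k=k_i]$ | $t_i$ | $\Pr[t=t_i]$ |
|---|---|---|---|---|
| 1 | $1$ | $\varepsilon^2$ | $1+\varepsilon^3$ | $1-\varepsilon^3-\varepsilon^5$ |
| 2 | $1+\varepsilon^3$ | $\varepsilon$ | $1+\varepsilon$ | $\varepsilon^3$ |
| 3 | $1+\varepsilon$ | $1-\varepsilon-\varepsilon^2$ | $2$ | $\varepsilon^5$ |

The functions $W$ and $N$ are 1-Lipschitz and converge pointwise, hence uniformly. The indicators in $B_2$ and $B_3$ do not jump at any $t_i$. So each $B_i$ converges to its value under the limit laws.

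Under those laws,
$$W(t_1)\le\varepsilon^5,\qquad W(t_2)\le\varepsilon^2+\varepsilon^3,\qquad W(t_3)\le1,\qquad N(t_2)=N(t_3)=0 .$$
Therefore, in the limit,
$$B_1\le\varepsilon^5+2\varepsilon^3(\varepsilon^3+\varepsilon^5),\qquad B_2\le\varepsilon^3(\varepsilon^2+\varepsilon^3)+2\varepsilon^6,\qquad B_3\le\varepsilon^5 .$$
Thus $\limsup\mathrm{OPT}\le(1+3\varepsilon)\varepsilon^5$.

To bound $V$ from below, take $0<\eta<\varepsilon^3/2$. Use the cutoff $t_i-\eta$ when $|k-k_i|<\eta$, and the cutoff $\bar t$ otherwise. Apply Lemma 1, pass to the limit laws, and then let $\eta\downarrow0$. This gives
$$\liminf V\ge\frac1{1+\varepsilon}\sum_{i=1}^3\Pr[k=k_i]\,(t_i-k_i)\Pr[t\ge t_i].$$
The three summands are $\varepsilon^5$, $\ (1-\varepsilon^4)\varepsilon^5$, and $(1-\varepsilon-\varepsilon^2)(1-\varepsilon)\varepsilon^5$. Hence $\liminf V/\mathrm{OPT}\ge3-O(\varepsilon)$. Letting $\varepsilon\downarrow0$ completes the proof. ∎

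## 7. Proof of Theorem E

We keep the notation of Section 6. Here $k=c/x>0$, and the rule $\tau^*$ has $z=c\,s^*(k)/k$. Put $\varphi(t)=t-S(t)/f(t)$, so that
$$\frac{d}{ds}\big[(s-\kappa)S(s)\big]=f(s)(\kappa-\varphi(s)).$$
Condition 2 is equivalent to $\varphi(t)/t$ being nondecreasing on $[t_0,\bar t]$. By (14), $s^*(\kappa)\ge t_0>0$ for all $\kappa>0$.

**Condition 2 implies condition 1.** Let $0<\kappa<\kappa'$, and put $s=s^*(\kappa)\le s'=s^*(\kappa')$. If $s<s'$, the one-sided first-order conditions give $\varphi(s)\ge\kappa$ and $\varphi(s')\le\kappa'$. Hence
$$\frac\kappa s\le\frac{\varphi(s)}s\le\frac{\varphi(s')}{s'}\le\frac{\kappa'}{s'}.$$
If $s=s'$, the inequality $\kappa/s\le\kappa'/s'$ is immediate. So $z$ is a nonincreasing function of $k$.

For every $u$, the indicator $\mathbf 1\{\tau^*\le u\}$ is also a nonincreasing function of $k$. Their covariance is therefore nonnegative, which is (3). By Lemma 1 and (15), $\mathrm{OPT}=V$.

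**Condition 1 implies condition 2.** Let $0<\kappa<\kappa'<\bar t$ each have a unique maximizer. Take $c=1$, and let $x$ be uniform on $\{1/\kappa,1/\kappa'\}$.

By Theorem C, some admissible rule earns $V>0$, and its seller price must be $p=c$. By (15) and uniqueness of the maximizers, this rule equals $\tau^*$ almost surely. It follows that
$$\frac{s^*(\kappa)}\kappa\ge\frac{s^*(\kappa')}{\kappa'}. \tag{17}$$
Indeed, this is immediate if the two cutoffs agree. Otherwise it is condition (3) at $s=s^*(\kappa)$.

By (14), the maximizer is unique for all but countably many $\kappa$. Suppose some $\kappa\in(0,\bar t)$ had maximizers $s<s'$. Approach $\kappa$ from both sides through points of uniqueness. Then (14) and (17) give $s/\kappa\ge s'/\kappa$, a contradiction. So the maximizer is unique throughout $(0,\bar t)$, and $s^*$ is continuous there by the maximum theorem.

As $\kappa\downarrow0$, the limit of $s^*(\kappa)$ maximizes $sS(s)$ and is at least $t_0$, so it equals $t_0$. As $\kappa\uparrow\bar t$, the limit is $\bar t$, since $s^*(\kappa)\ge\kappa$. Hence every $t\in(t_0,\bar t)$ equals $s^*(\kappa)$ for some $\kappa\in(0,\bar t)$.

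The interior first-order condition gives $\varphi(t)/t=\kappa/s^*(\kappa)$. By (14) and (17), this is nondecreasing in $t$. Continuity extends the conclusion to $t_0$. ∎
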